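# Amortised Resource Analysis and Matrix Interpretations are Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that type inference for potential-based amortised resource analysis is undecidable when a function may carry several annotated types. This holds already for first-order programs, linear potentials and finitely many types per function. In fact, no algorithm separates the term rewrite systems that admit such a typing from the non-terminating ones, so every sound extension of the linear analysis is undecidable as well. If infinitely many types are allowed, typability is not even semi-decidable. We prove a corresponding result for the interpretation method: it is undecidable whether a string rewrite system is compatible with a matrix interpretation of some dimension.

## 1 Introduction

Over the last two decades the potential method [28] has become the basis of a family of automated resource analyses. Hofmann and Jost [12] attach linear potentials to types and infer them by linear programming. Hoffmann et al. [9, 10] extend this to polynomial potentials, which underlie the tool RaML. Later systems handle exponential bounds [18], logarithmic bounds [13] and general recursive types [6]. Hofmann and Moser [14] transfer the method to term rewriting, annotate arbitrary data types, and show that every typing yields a polynomial interpretation. An analysis of this kind has been implemented by Moser and Schneckenreither [24]. Among the interpretation methods, matrix interpretations [3, 8, 23] play a comparable role in termination and complexity tools.

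These tools search only a part of what the underlying methods allow. In particular, the type systems give each function a *set* of annotated types, and a recursive call may use another member of this set than the enclosing call. This is known as *resource-polymorphic recursion*. Hoffmann and Hofmann [11] devised an incomplete inference algorithm for it. Kahn et al. [19] recently gave a second one, and neither subsumes the other. To the best of our knowledge it has remained open whether a complete algorithm exists, even for linear potentials. The following running example shows why several types are needed.

**Example 1.1.** The following term rewrite system (TRS for short) computes the number of binary digits of a unary numeral.

$$
\begin{aligned}
\mathsf{deal}(0)&\to\langle 0,0\rangle & \mathsf{fst}(\langle y,z\rangle)&\to y\\
\mathsf{deal}(\mathsf s(x))&\to \mathsf{swap}(\mathsf{deal}(x)) & \mathsf{lg}(0)&\to 0\\
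\mathsf{swap}(\langle y,z\rangle)&\to\langle \mathsf s(z),y\rangle & \mathsf{lg}(\mathsf s(x))&\to \mathsf s(\mathsf{lg}(\mathsf{fst}(\mathsf{deal}(x))))
\end{aligned}
$$

The function $\mathsf{deal}$ splits $n$ into two piles of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Each round of $\mathsf{lg}$ takes linear time and continues with the first pile. Hence the runtime complexity is linear.

To pay for the next round, $\mathsf{deal}$ has to return potential on the first pile. It can afford this because the second pile needs none. Its recursive call has to do the opposite, as the piles are swapped afterwards. Thus $\mathsf{deal}$ needs two types. For any fixed number of types, the search for a typing reduces to finitely many linear programs. The question is how many types one has to try.

We show that no computable bound exists. More precisely, we establish the following results.

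- From a Turing machine we compute a TRS that has a finite linear typing if the machine accepts, and is non-terminating if it rejects (Theorem 5.1). Hence typability is undecidable for the linear analysis, for the system of [14], and for every other sound analysis that contains the linear one. This includes extensions not yet designed.
- With infinitely many types per function, no sound and recursively enumerable class of TRSs contains all linearly typable ones (Theorem 5.2). Thus no effectively checkable format for typings is complete.
- Every class of string rewrite systems between those with a triangular matrix interpretation of linear growth and the terminating ones is undecidable (Theorem 6.1). The construction also shows that match-boundedness [5] is undecidable.

Hofmann and Moser propose two routes to automation: solving the typing constraints, and searching directly for an interpretation. It follows that neither can be made complete.

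The proof of the first result generalises Example 1.1. If the result of a recursive call is post-processed by a linear map, then the annotation of that call is obtained by the transposed map. The annotations met during recursion therefore form an orbit under a set of matrices. There are two obstacles to encoding computations in such orbits. Annotations are non-negative, so we cannot subtract or compare them. Moreover, every rewrite step has a cost, which disturbs any exact encoding. We overcome both with non-negative matrices that contract all coordinates but one and leave a gap below a threshold. The gap pays for the costs and for rounding to integers, and rounding makes the orbit finite.

Our results are analogous to the undecidability of polymorphic recursion in ML [7, 20]. That result concerns the shape of types, whereas here the shapes are given and only numbers are unknown. Pham and Hoffmann [26] study which programs are typable with polynomial potentials. Bauer et al. [1] decide a class of constraints over infinite trees that arises in amortised analysis. Mitterwallner et al. [21] prove that the existence of a linear interpretation over $\mathbb N$ is undecidable. Their proof concerns dimension one, and we know of no earlier result for unbounded dimension. Close in spirit are the undecidability results for invariant synthesis by Fijalkow et al. [4] and Monniaux [22]. These concern programs over signed numbers, and they do not involve costs.

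We use several known techniques. The encoding of words in matrices goes back to Paterson [25]. Squared differences of such encodings are a standard device for probabilistic automata, cf. [2], and infinite solutions of correspondence problems are exploited in [4]. Theorem 5.2 adapts the recursion pattern of the function *round* from [11, 19]. Section 6 combines Hooper's theorem [15], which is also the basis of [20], with an encoding of machines in the style of Huet and Lankford [17].

Sections 2 and 3 recall typed TRSs and the type system. Section 4 translates Turing machines into matrices. Section 5 contains the results on type inference, and Section 6 those on interpretations. We conclude in Section 7.

## 2 Typed Term Rewrite Systems

We follow the setting of [14]. There are finitely many types, and each function symbol has fixed argument types and a fixed result type. Symbols are either *constructors* or *defined*. A *value* is a ground constructor term. A *basic term* is a defined symbol applied to values.

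A TRS is a finite set of type-preserving rules $f(l_1,\dots,l_n)\to r$, where $f$ is defined and the $l_i$ are constructor terms. We require that TRSs are left-linear and non-overlapping, and that every basic term is a redex. Rewriting is innermost, and every step has cost one. Distinct innermost redexes are parallel. Hence, if a ground term reaches a value in $m$ steps, then none of its derivations is longer than $m$.

**Definition 2.1.** The *runtime complexity* of a TRS maps $n$ to the maximal length of a derivation from a basic term of size at most $n$. A TRS *diverges* if some basic term has an infinite derivation. A class of TRSs is *sound* if none of its members diverges.

Our constructions use three kinds of data:

- The type $\mathsf{Nat}$ has the constructors $0$ and $\mathsf s$. We identify $n$ with $\mathsf s^n(0)$.
- The type $\mathsf{Word}$ has a constant $\mathsf{nil}$ and a unary constructor for each letter of a finite alphabet. We identify $a_1\cdots a_n$ with $a_1(\cdots a_n(\mathsf{nil})\cdots)$.
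- The type $\mathsf{Tup}$ has one constructor $\langle\,\cdot\,,\dots,\cdot\,\rangle$, whose arguments are numerals.

## 3 Annotated Types

An *annotated type* $A^p$ consists of a type $A$ and a vector $p$ of non-negative rationals. The length of $p$ is fixed for each type. It may be infinite, in which case $p$ has finite support. Vectors are added and compared componentwise.

**Definition 3.1.** A *declaration* for a symbol $f$ has the form
$$A_1^{p_1}\times\dots\times A_n^{p_n}\xrightarrow{\,k\,}C^{q},$$
where $k\ge0$ is rational and the underlying types are those of $f$. A *signature* assigns a non-empty set of declarations to each symbol. A constructor has exactly one declaration for each $q$, and its $p_1,\dots,p_n,k$ depend linearly on $q$. A signature is *finite* if each defined symbol has finitely many declarations. It is *total* if each defined symbol has exactly one declaration for each $q$.

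The condition on constructors is the superposition principle of [14]. The definition in [14] asks for total signatures, while the examples there use finite ones. We treat both variants.

The *potential* of a value is defined from the unique declaration of its root:
$$\Phi(c(v_1,\dots,v_n):C^q)=k+\sum_i\Phi(v_i:A_i^{p_i}).$$
By induction on values, $\Phi$ is non-negative and linear in the annotation, and hence monotone in it.

**Definition 3.2.** A signature for the data of Section 2 is *linear* if words have the empty annotation and carry no potential, and the other constructors are declared by
$$
0:\ \xrightarrow{0}\mathsf{Nat}^p,\qquad
\mathsf s:\mathsf{Nat}^p\xrightarrow{p}\mathsf{Nat}^p,\qquad
\langle\cdots\rangle:\mathsf{Nat}^{p_0}\times\dots\times\mathsf{Nat}^{p_d}\xrightarrow{0}\mathsf{Tup}^{(p_0,\dots,p_d)}.
$$

Thus $\Phi(n:\mathsf{Nat}^p)=pn$. These are the potentials of Hofmann and Jost [12], and they are a special case of the polynomial potentials of [10, 14].

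A *context* $\Gamma$ assigns annotations to variables, with default $0$. Judgements $\Gamma\vdash^k t:A^q$ are derived by three rules.

- **(var)** $x:A^p\vdash^0x:A^p$.
- **(app)** Let $f$ have the declaration displayed in Definition 3.1. If $\Gamma_i\vdash^{k_i}t_i:A_i^{p_i}$ for all $i$, then $\sum_i\Gamma_i\vdash^{k+\sum_ik_i}f(t_1,\dots,t_n):C^q$.
- **(sub)** If $\Gamma\vdash^kt:A^q$, $\Gamma'\ge\Gamma$, $k'\ge k$ and $q'\le q$, then $\Gamma'\vdash^{k'}t:A^{q'}$.

This is the system of [14], with sharing expressed by the sum of contexts and the remaining structural rules merged into (sub).

For a substitution $\sigma$ of values, let $\Phi(\sigma:\Gamma)$ be the sum of the potentials of the $x\sigma$ under $\Gamma$. For a linear constructor term $l$ and an annotation $p$, the rules (var) and (app) yield a unique judgement $\Gamma_l\vdash^{k_l}l:A^p$. It satisfies
$$\Phi(l\sigma:A^p)=k_l+\Phi(\sigma:\Gamma_l).$$
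We say that the pattern $l$ *releases* $k_l$ units.

**Definition 3.3.** A TRS is *well-typed* under a signature if, for each rule $f(l_1,\dots,l_n)\to r$ and each declaration $A_1^{p_1}\times\dots\times A_n^{p_n}\xrightarrow{k}C^q$ of $f$, we have
$$\textstyle\sum_i\Gamma_{l_i}\ \vdash^{\,k-1+\sum_ik_{l_i}}\ r:C^q,$$
where $l_i$ is taken at annotation $p_i$. We call $k-1+\sum_ik_{l_i}$ the *available* amount, and we say that the TRS *has* the signature.

**Example 3.1** (continued from Example 1.1). The TRS has the following finite linear signature.

$$
\begin{aligned}
\mathsf{deal}&:\mathsf{Nat}^5\xrightarrow{3}\mathsf{Tup}^{(5,0)} &
\mathsf{swap}&:\mathsf{Tup}^{(0,5)}\xrightarrow{6}\mathsf{Tup}^{(5,0)} &
\mathsf{fst}&:\mathsf{Tup}^{(5,0)}\xrightarrow{1}\mathsf{Nat}^5\\
\mathsf{deal}&:\mathsf{Nat}^5\xrightarrow{1}\mathsf{Tup}^{(0,5)} &
\mathsf{swap}&:\mathsf{Tup}^{(5,0)}\xrightarrow{1}\mathsf{Tup}^{(0,5)} &
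\mathsf{lg}&:\mathsf{Nat}^5\xrightarrow{1}\mathsf{Nat}^0
\end{aligned}
$$

For instance, under the first declaration of $\mathsf{deal}$ its recursive rule has $3-1+5$ units available. These pay $6$ for $\mathsf{swap}$ and $1$ for the recursive call, which uses the second declaration.

A single declaration $\mathsf{Nat}^p\xrightarrow{k}\mathsf{Tup}^{(q_0,q_1)}$ for $\mathsf{deal}$ does not suffice. Its recursive rule would force $q_0=q_1$ and $p\ge q_0+2$. Every declaration of $\mathsf{lg}$ would need an argument annotation of at least $p$, whereas the recursive call of $\mathsf{lg}$ receives at most $q_0$.

The next proposition is the soundness theorem of [14]. We include a short proof for our presentation of the rules.

**Proposition 3.1.** *Let the TRS be well-typed, let $\Gamma\vdash^kt:A^q$, and let $\sigma$ substitute values for the variables. Then $t\sigma$ reaches a value $v$ in $m$ steps, where*
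$$m+\Phi(v:A^q)\le\Phi(\sigma:\Gamma)+k.$$
*In particular, the well-typed TRSs form a sound class, and a linear signature implies linear runtime complexity.*

*Proof.* Let $b$ be the right-hand side. We use main induction on $\lfloor b\rfloor$ and side induction on the typing derivation. The case (var) is trivial, and (sub) follows from monotonicity of $\Phi$.

Consider (app), for a declaration of $f$ with cost $k_0$. By the induction hypothesis the arguments reach values $v_i$ in $m'$ steps altogether. By linearity of $\Phi$,
$$m'+k_0+\sum_i\Phi(v_i:A_i^{p_i})\le b.$$
If $f$ is a constructor, we are done. Otherwise $f(v_1,\dots,v_n)$ rewrites to some $r\tau$. For the judgement of Definition 3.3 and the substitution $\tau$, the right-hand side of the claim is $k_0-1+\sum_i\Phi(v_i:A_i^{p_i})\le b-m'-1$. The main induction hypothesis completes the proof. ∎

**Proposition 3.2.** *Given a TRS and a number $N$, it is decidable whether the TRS has a linear signature with at most $N$ declarations per defined symbol.*

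*Proof.* Treat the annotations and costs of the declarations as unknowns. Consecutive applications of (sub) can be merged. So a derivation for a right-hand side consists of a choice of declaration at each occurrence of a defined symbol, together with finitely many intermediate annotations and costs. For each of the finitely many choices, the conditions on these numbers are linear inequalities. ∎

## 4 Contracting Matrices

We consider deterministic Turing machines that start on the empty tape and accept, reject or run forever. We use two classical facts [27]. No decidable set contains all accepting machines and no rejecting one. The set of machines that do not reject is not recursively enumerable.

As usual, a configuration is a word with exactly one state letter. A step replaces a factor $l$ by $r$, where $(l,r)$ is taken from a finite list and both words contain exactly one state letter. At most one pair applies to a configuration, and none applies to a halting one. We may assume that a rejecting machine erases its tape and stops in the one-letter configuration $\dagger$, and that the state $\dagger$ occurs in no other reachable configuration.

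The first lemma records a property of the textbook reduction to Post's correspondence problem [16]. Two words are *comparable* if one is a prefix of the other.

**Lemma 4.1.** *From a machine $M$ one can compute a finite alphabet $\Sigma$ and non-empty words $u_a,v_a$ for $a\in\Sigma\uplus\{\star\}$ with the following properties. For $w=a_1\cdots a_n\in\Sigma^*$ put $U(w)=u_\star u_{a_1}\cdots u_{a_n}$ and $V(w)=v_\star v_{a_1}\cdots v_{a_n}$.*

1. *$M$ rejects if and only if $U(w)=V(w)$ for some $w$.*
2. *If $M$ accepts, then $U(w)$ and $V(w)$ are comparable for only finitely many $w$.*

*Proof.* Let $\gamma_0,\gamma_1,\dots$ be the computation of $M$, and let $\#$ be a new letter. Put $(u_\star,v_\star)=(\#,\#\gamma_0\#)$. The other pairs are the pairs $(b,b)$ for all non-state letters $b$ including $\#$, the pairs $(l,r)$ of $M$, and the final pair $(\dagger\#\#,\#)$.

Add pairs one at a time so that $U$ and $V$ stay comparable, without using the final pair. We claim that whenever $U$ has just received its $(i+1)$-st letter $\#$, we have $V=U\gamma_i\#$. This holds initially. From such a point on, $U$ has to spell $\gamma_i\#$. No word $l$ contains $\#$, and the state letter can only be read by a pair $(l,r)$. So exactly one such pair is used, and all other letters are copied. Hence $V$ grows by $\gamma_{i+1}\#$, which proves the claim.

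The final pair can be used only when $\gamma_i=\dagger$. If $M$ rejects, following the computation and ending with this pair yields $U=V$. If $M$ does not reject, then $V$ always has one more $\#$ than $U$. If $M$ accepts, then $U$ cannot pass the state letter of the last configuration, so $|w|$ is bounded. ∎

We now pass to non-negative matrices, with rows and columns indexed by $0,\dots,9$. For matrices $P_a$ and a word $w=a_1\cdots a_n$, we write $P_w=P_{a_n}\cdots P_{a_1}$.

**Lemma 4.2.** *From a machine $M$ one can compute non-negative rational $10\times10$ matrices $P_a$ $(a\in\Sigma)$, a non-negative rational vector $c$, and a vector $e\in\{0,1\}^{10}$ such that row $0$ of each $P_a$ is $(1,0,\dots,0)$ and*
$$P_a[i,0]\le1,\qquad\sum_{j\ge1}P_a[i,j]\le\tfrac12\qquad(i\ge1).\tag{1}$$
*Moreover, the gain $g(w)=c^{\mathsf T}P_we$ has the following properties.*

1. *If $M$ accepts, then $\sup_wg(w)<1$.*
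2. *If $M$ does not reject, then $g(w)<1$ for all $w$.*
3. *If $M$ rejects, then $g(w)>1$ for some $w$.*

*Proof.* Take the words of Lemma 4.1, and let $m$ be their maximal length. Identify their letters with digits in $\{1,\dots,B-2\}$ for some $B\ge6$. Put $\operatorname{val}(z_1\cdots z_n)=\sum_iz_iB^{-i}$. Then
$$
\begin{aligned}
\operatorname{val}(uz)&=\operatorname{val}(u)+B^{-|u|}\operatorname{val}(z),\\
1-\operatorname{val}(uz)&=\bigl(1-\operatorname{val}(u)-B^{-|u|}\bigr)+B^{-|u|}\bigl(1-\operatorname{val}(z)\bigr),
\end{aligned}\tag{2}
$$
and both constant terms lie in $[0,1]$. If two words, padded with zeros, first differ at position $i$, then their values differ by at least
$$B^{-i}-(B-2)\sum_{j>i}B^{-j}\ >\ B^{-i-1}.\tag{3}$$

Let $\theta=\frac12B^{-2(m+1)}$. For $w=a_1\cdots a_n$ over $\Sigma\uplus\{\star\}$, put $x=\operatorname{val}(u_{a_n}\cdots u_{a_1})$, $y=\operatorname{val}(v_{a_n}\cdots v_{a_1})$, $\bar x=1-x$ and $\bar y=1-y$. Define
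$$\varphi(w)=(1,\ x,\ \bar x,\ y,\ \bar y,\ x\bar x,\ xy,\ \bar x\bar y,\ y\bar y,\ \theta^n)^{\mathsf T}.$$

By (2), appending a letter $a$ to $w$ replaces each $\xi\in\{x,\bar x,y,\bar y\}$ by $\alpha+\beta\xi$. Here $0\le\alpha\le1$ and $0<\beta\le1/B$ depend only on $a$ and on the coordinate. A product $\xi\xi'$ is then replaced by
$$\alpha\alpha'+\beta\alpha'\,\xi+\alpha\beta'\,\xi'+\beta\beta'\,\xi\xi'.$$
Hence $\varphi(wa)=P_a\varphi(w)$ for a non-negative matrix $P_a$. It satisfies (1), because $3/B\le1/2$.

Let $e=\varphi(\varepsilon)$, and let $c^{\mathsf T}$ be the sum of the last five rows of $P_\star$. For $w\in\Sigma^n$, the gain $g(w)$ is the sum of the last five entries of $\varphi(w\star)$. Write $w'$ for the reversal of $w$, and put $\delta=\operatorname{val}(U(w'))-\operatorname{val}(V(w'))$. With $x,y$ taken at $w\star$, we obtain
$$g(w)=(x+\bar y)(\bar x+y)+\theta^{n+1}=1-\delta^2+\theta^{n+1}.$$

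If $U(w')=V(w')$, then $g(w)>1$. This proves property 3.

Otherwise the two words first differ at a position $i\le m(n+1)$. By (3) we have $\delta^2>B^{-2(m+1)(n+1)}\ge2\theta^{n+1}$. Therefore
$$g(w)\le1-\tfrac12\delta^2<1-\tfrac12B^{-2i-2}.$$
This proves property 2.

Finally, let $M$ accept. Let $w''$ be the longest prefix of $w'$ for which $U(w'')$ and $V(w'')$ are comparable. Either $w''=w'$, or the next pair produces a mismatch. In both cases $i\le m(|w''|+2)$. By Lemma 4.1 this is bounded independently of $w$, which proves property 1. ∎

## 5 Undecidability of Type Inference

Fix a machine $M$ and the data of Lemma 4.2. Choose an integer $K\ge2$ such that $Kc$ and all $KP_a$ are integral.

We use a function $\mathsf{add}(x,y)$ that computes $y+\lfloor x/K\rfloor$. Let $t$ be a term, let the $x_i$ be variables, and let $Kb_i\in\mathbb N$. We write
$$t\oplus\textstyle\sum_ib_ix_i$$
for the term obtained by wrapping $t$ into $Kb_i$ copies of the context $\mathsf{add}(x_i,\Box)$, for each $i$. On numerals it evaluates to $t+\sum_ib_ix_i$, up to an error bounded by $K\sum_ib_i$.

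**Definition 5.1.** The TRS $\mathcal R_M$ consists of the following rules, where $a\in\Sigma$ and $0\le h<K$.

$$
\begin{array}{rrcl}
1\colon&\mathsf{add}(\mathsf s^K(x),y)&\to&\mathsf s(\mathsf{add}(x,y))\\
2\colon&\mathsf{add}(\mathsf s^h(0),y)&\to&y\\
3\colon&\mathsf{step}_a(\langle x_0,\dots,x_9\rangle)&\to&\langle t_{a,0},\dots,t_{a,9}\rangle\\
4\colon&\mathsf{run}(\mathsf{nil},x)&\to&\langle0\oplus c_0x,\dots,0\oplus c_9x\rangle\\
5\colon&\mathsf{run}(a(z),0)&\to&\langle0,\dots,0\rangle\\
6\colon&\mathsf{run}(a(z),\mathsf s(x))&\to&\mathsf{step}_a(\mathsf{run}(z,x))\\
7\colon&\mathsf{out}(\langle x_0,\dots,x_9\rangle)&\to&0\oplus\sum_ie_ix_i\\
8\colon&\mathsf{loop}(z,0)&\to&0\\
9\colon&\mathsf{loop}(z,\mathsf s(x))&\to&\mathsf{loop}(z,\mathsf{out}(\mathsf{run}(z,x)))
\end{array}
$$

Here
$$t_{a,0}=x_0\oplus\sum_{i\ge1}P_a[i,0]\,x_i,\qquad t_{a,j}=0\oplus\sum_{i\ge1}P_a[i,j]\,x_i\quad(j\ge1).$$

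These rules meet the requirements of Section 2. Note that rule 3 never inspects $x_0$. This matters because coordinate $0$ does not contract, so we could not afford to traverse it at every level of the recursion.

**Lemma 5.1.** *For each word $w$ there is a constant $d_w$ such that, for all $n$, the term $\mathsf{out}(\mathsf{run}(w,n))$ evaluates to a numeral of at least $g(w)\,n-d_w$.*

*Proof.* Let $w=a_1\cdots a_k$. It suffices to consider $n\ge k$. By rule 6, the term reduces to
$$\mathsf{out}(\mathsf{step}_{a_1}(\cdots\mathsf{step}_{a_k}(\mathsf{run}(\mathsf{nil},n-k))\cdots)).$$
Up to bounded errors, rule 4 produces the vector $(n-k)\,c$, rule 3 multiplies by $P_a^{\mathsf T}$, and rule 7 multiplies by $e^{\mathsf T}$. So the result is $g(w)(n-k)$, up to an error bounded in terms of $w$. ∎

We turn to the annotations. For a rational $q\ge0$, let $\widehat q$ be the least multiple of $K$ with $\widehat q\ge q+1$. Then $\widehat q\le q+K+1$. We apply this operation to vectors componentwise. Define a rounded version $\tau_a$ of $P_a$ by
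$$\tau_a(q)_0=q_0,\qquad\tau_a(q)_i=(P_a\widehat q\,)_i\quad(i\ge1).$$
For $w=a_1\cdots a_n$, put $\tau_w=\tau_{a_n}\circ\dots\circ\tau_{a_1}$.

**Lemma 5.2.** *For all $q$ and $w$ we have*
$$\tau_w(q)\le P_wq+3(K+1)\,(0,1,\dots,1)^{\mathsf T}.$$
*The orbit $\{\tau_w(q)\mid w\in\Sigma^*\}$ is finite.*

*Proof.* We prove the inequality by induction on $w$. Coordinate $0$ equals $q_0$ on both sides. Consider a coordinate $i\ge1$. By (1), the error of the previous step contributes at most $\frac12\cdot3(K+1)$. Rounding contributes at most $\frac32(K+1)$, since row $i$ sums to at most $\frac32$. Together this is $3(K+1)$.

Again by (1) and induction, all entries of $P_wq$ are at most $2\max_iq_i$. So the orbit is bounded. Coordinate $0$ is constant on it. For non-empty $w$, the other coordinates of $\tau_w(q)$ are integers, because $KP_a$ is integral and $K$ divides $\widehat q$. Hence the orbit is finite. ∎

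Let $\kappa$ be an integer that exceeds the number of occurrences of $\mathsf{add}$ in each right-hand side of rules 3, 4 and 7. By Lemma 5.2 we may define the natural number
$$\pi(q)=\max\Bigl(\kappa+1,\ \max_{w\in\Sigma^*}c^{\mathsf T}\,\widehat{\tau_w(q)}\Bigr).$$
It satisfies
$$\pi(q)\ge\kappa+1,\qquad\pi(q)\ge c^{\mathsf T}\widehat q,\qquad\pi(q)\ge\pi(\tau_a(q)).\tag{4}$$

For all numbers $\lambda\ge0$ and vectors $q\ge0$, we declare
$$
\begin{aligned}
\mathsf{add}&:\mathsf{Nat}^{\widehat\lambda/K}\times\mathsf{Nat}^\lambda\xrightarrow{1}\mathsf{Nat}^\lambda, &
\mathsf{step}_a&:\mathsf{Tup}^{\tau_a(q)}\xrightarrow{\kappa}\mathsf{Tup}^q,\\
\mathsf{run}&:\mathsf{Word}\times\mathsf{Nat}^{\pi(q)}\xrightarrow{\kappa}\mathsf{Tup}^q, &
\mathsf{out}&:\mathsf{Tup}^{\widehat\lambda e}\xrightarrow{\kappa}\mathsf{Nat}^\lambda.
\end{aligned}\tag{5}
$$

**Lemma 5.3.** *Rules 1–7 are well-typed under (5), and*
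$$z:\mathsf{Word},\ x:\mathsf{Nat}^{\pi(\widehat\lambda e)}\ \vdash^{2\kappa}\ \mathsf{out}(\mathsf{run}(z,x)):\mathsf{Nat}^\lambda.\tag{6}$$
*If $G=\sup_wg(w)\le1$, then there is an integer $\eta\ge\kappa$ such that $\pi(\widehat\lambda e)\le G\lambda+\eta$ for all $\lambda$.*

*Proof.* Consider a term $t\oplus\sum_ib_ix_i$ at type $\mathsf{Nat}^\lambda$. We type $t$ at $\mathsf{Nat}^\lambda$. Each occurrence of $\mathsf{add}$ costs one unit and needs annotation $\widehat\lambda/K$ on its first argument. So these occurrences need annotation $b_i\widehat\lambda$ on $x_i$ altogether. We now check the rules in turn.

1. The pattern releases $K\cdot\widehat\lambda/K\ge\lambda+1$ units. The right-hand side costs $\lambda$ for $\mathsf s$ and $1$ for the recursive call, which uses the same declaration.
2. The variable $y$ has the required annotation, and the available amount is non-negative.
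3. We type $t_{a,j}$ at $\mathsf{Nat}^{q_j}$. The variable $x_0$ occurs once, at annotation $q_0$. For $i\ge1$, the variable $x_i$ needs $\sum_jP_a[i,j]\,\widehat{q_j}=\tau_a(q)_i$. The cost is at most the available amount $\kappa-1$.
4. The variable $x$ needs $c^{\mathsf T}\widehat q\le\pi(q)$, and the cost is at most $\kappa-1$.
5. The right-hand side costs nothing.
6. The available amount is $\kappa-1+\pi(q)\ge2\kappa$, which pays for $\mathsf{step}_a$ and $\mathsf{run}$. The recursive call has result annotation $\tau_a(q)$. Hence $x$ needs $\pi(\tau_a(q))$, which is at most $\pi(q)$ by (4).
7. The variable $x_i$ needs $e_i\widehat\lambda$, and the cost is at most $\kappa-1$.

Judgement (6) follows by two applications of (app). Finally, Lemma 5.2 gives
$$c^{\mathsf T}\,\widehat{\tau_w(\widehat\lambda e)}\ \le\ g(w)\,\widehat\lambda+4(K+1)\sum_ic_i\ \le\ G\lambda+(K+1)\Bigl(1+4\sum_ic_i\Bigr).$$
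So any sufficiently large $\eta$ will do. ∎

We obtain our main result.

**Theorem 5.1.** *The TRS $\mathcal R_M$ is computable from $M$ and has the following properties.*

1. *If $M$ accepts, then $\mathcal R_M$ has a finite linear signature in which the declarations of defined symbols contain only natural numbers. It also has a total linear signature.*
2. *If $M$ rejects, then $\mathcal R_M$ diverges.*

*Consequently, no decidable sound class contains all TRSs with a finite linear signature, or all TRSs with a total linear signature.*

*Proof.* Let $M$ accept. Then $G<1$ by Lemma 4.2. Choose an integer $\lambda\ge2\kappa+1$ with $G\lambda+\eta\le\lambda$. For all $\mu\ge0$, declare
$$\mathsf{loop}:\mathsf{Word}\times\mathsf{Nat}^\lambda\xrightarrow{1}\mathsf{Nat}^\mu.$$
Rule 8 is trivially well-typed. In rule 9 there are $\lambda$ units available. They pay $1$ for the recursive call and $2\kappa$ for (6). The variable $x$ needs $\pi(\widehat\lambda e)\le G\lambda+\eta\le\lambda$. The variable $z$ carries no potential and can be shared. Together with (5), this gives a total linear signature.

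Let $O$ be the orbit of $\widehat\lambda e$, a finite set of integer vectors. We keep only the following declarations:

- that of $\mathsf{loop}$ with $\mu=0$, and that of $\mathsf{out}$ with result annotation $\lambda$;
- those of $\mathsf{run}$ and $\mathsf{step}_a$ with result annotation in $O$;
- those of $\mathsf{add}$ whose result annotation is $\lambda$ or an entry of a vector in $O$.

The derivations given above for these declarations use no others. So they form a finite linear signature, and all numbers in them are natural.

Now let $M$ reject, and choose $w$ with $g(w)>1$. By Lemma 5.1, for all sufficiently large $n$ the term $\mathsf{out}(\mathsf{run}(w,n-1))$ evaluates to some $n'\ge n$. Then $\mathsf{loop}(w,n)\to^+\mathsf{loop}(w,n')$, and this repeats forever.

A decidable sound class as in the statement would therefore separate the accepting from the rejecting machines, which is impossible. ∎

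**Corollary 5.1.** *It is undecidable whether a TRS is well-typed under some signature. This remains true if the signature is required to be finite, to be total, or to be linear. No computable function of a TRS bounds the number of declarations needed in a finite linear signature, when one exists.*

*Proof.* The classes in question are sound by Proposition 3.1, so Theorem 5.1 applies. A computable bound would make the existence of a finite linear signature decidable, by Proposition 3.2. ∎

The result is not specific to rewriting. We can read numerals as lists of units, words as lists over a finite sum type, and nested patterns as nested case distinctions, and charge one tick per rule. Then $\mathcal R_M$ is a first-order functional program. Our derivations use only linear potentials, sharing, subtyping and finitely many types per function. So the theorem applies to any sound analysis of such programs that offers these features, whatever further potentials it supports.

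The difficulty also persists for programs that are known to terminate.

**Corollary 5.2.** *Let a class contain all TRSs with a finite linear signature, and only TRSs of polynomial runtime complexity. Then membership is undecidable even for TRSs defined by structural recursion.*

*Proof.* Replace rules 8 and 9 by $\mathsf{loop}(0,z,x)\to0$, $\mathsf{loop}(\mathsf s(y),z,0)\to0$ and
$$\mathsf{loop}(\mathsf s(y),z,\mathsf s(x))\to\mathsf{loop}(y,z,\mathsf{out}(\mathsf{run}(z,x))).$$
Now every recursive call is on a proper subterm of the first argument. If $M$ accepts, the previous typing works with annotation $0$ on the new argument.

If $M$ rejects, fix $w$ with $g(w)>1$ and a large $n$. By Lemma 5.1, the evaluation of $\mathsf{loop}(k,w,n)$ builds a numeral of size exponential in $k$. A rewrite step increases the depth of a term by at most a constant. So the runtime complexity is not polynomial. ∎

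By Proposition 3.2, the existence of a finite linear signature is at least semi-decidable. We show next that this fails for infinite signatures, which are commonly used for resource-polymorphic recursion [11, 19].

Let $\mathcal R'_M$ consist of rules 1–7 and the following rules.

$$
\begin{array}{rrcl}
10\colon&\mathsf{mul}(0)&\to&0\\
11\colon&\mathsf{mul}(\mathsf s(x))&\to&\mathsf s^K(\mathsf{mul}(x))\\
12\colon&\mathsf{amp}(0,z,x)&\to&x\\
13\colon&\mathsf{amp}(\mathsf s(y),z,0)&\to&0\\
14\colon&\mathsf{amp}(\mathsf s(y),z,\mathsf s(x))&\to&\mathsf{out}(\mathsf{run}(z,\mathsf{mul}(\mathsf{amp}(y,z,\mathsf{add}(x,0)))))\\
15\colon&\mathsf{iter}(y,z,0)&\to&0\\
16\colon&\mathsf{iter}(y,z,\mathsf s(x))&\to&\mathsf{iter}(y,z,\mathsf{add}(\mathsf{amp}(y,z,x),0))
\end{array}
$$

The function $\mathsf{amp}$ applies the gain repeatedly, at geometrically decreasing scales. Its total cost therefore stays linear even if there is no gap below $1$.

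**Theorem 5.2.** *If $M$ does not reject, then $\mathcal R'_M$ has a total linear signature. If $M$ rejects, then $\mathcal R'_M$ diverges. Consequently, no recursively enumerable sound class contains all TRSs with a total linear signature.*

*Proof.* Suppose that $M$ does not reject. Then $G\le1$ by Lemma 4.2. Put $\zeta=2\eta+4$ and $\nu=2\zeta+4$. For all $\lambda\ge0$, extend (5) by
$$
\begin{aligned}
\mathsf{mul}&:\mathsf{Nat}^{K\lambda+1}\xrightarrow{1}\mathsf{Nat}^\lambda,\\
\mathsf{amp}&:\mathsf{Nat}^0\times\mathsf{Word}\times\mathsf{Nat}^{\lambda+\zeta}\xrightarrow{1}\mathsf{Nat}^\lambda,\\
\mathsf{iter}&:\mathsf{Nat}^0\times\mathsf{Word}\times\mathsf{Nat}^{\nu}\xrightarrow{1}\mathsf{Nat}^\lambda.
\end{aligned}
$$
Rules 10, 12, 13 and 15 are trivially well-typed. We check the other three.

- In rule 11 the available $K\lambda+1$ units pay for $K$ constructors and one call.
- In rule 14 the available amount is $\lambda+\zeta\ge2\kappa+3$, which pays for all five calls. By Lemma 5.3 it suffices to type the call of $\mathsf{mul}$ at $\lambda+\eta$. We then type the recursive call at $\lambda'=K(\lambda+\eta)+1$, and the call of $\mathsf{add}$ at $\lambda'+\zeta$. Thus $x$ needs at most
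$$\frac{\lambda'+\zeta+K+1}{K}\ \le\ \lambda+\eta+2+\frac\zeta2\ =\ \lambda+\zeta.$$
- In rule 16 the available amount is $\nu\ge3$. We type the call of $\mathsf{add}$ at $\nu$ and the call of $\mathsf{amp}$ at $\widehat\nu/K\le\nu/2+2$. Thus $x$ needs at most $\nu/2+2+\zeta=\nu$.

Now suppose that $M$ rejects, and choose $w$ with $\rho=g(w)>1$. In rule 14, the division by $K$ and the multiplication by $K$ cancel up to a bounded error. By Lemma 5.1 and induction on $k$, the term $\mathsf{amp}(k,w,n)$ evaluates to at least $\rho^kn-d_k$, where $d_k$ does not depend on $n$. Fix $k$ with $\rho^k>K$. For all sufficiently large $n$ we obtain $\mathsf{iter}(k,w,n)\to^+\mathsf{iter}(k,w,n')$ with $n'\ge n$. So $\mathcal R'_M$ diverges.

A class as in the statement contains $\mathcal R'_M$ exactly when $M$ does not reject. Hence it is not recursively enumerable. ∎

## 6 Interpretations

We first consider the *typed polynomial interpretations* of [14]. A total signature over $\mathbb N$ interprets ground terms by
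$$[\![f(t_1,\dots,t_n):C^q]\!]=k+\sum_i[\![t_i:A_i^{p_i}]\!],$$
where $k$ and the $p_i$ come from the declaration of $f$ for $q$. The interpretation *orients* a TRS if $[\![l\sigma:C^q]\!]>[\![r\sigma:C^q]\!]$ for all rules $l\to r$, annotations $q$ and substitutions $\sigma$ of values.

**Corollary 6.1.** *It is undecidable whether a TRS is oriented by some typed polynomial interpretation.*

*Proof.* Under an orienting interpretation every innermost step decreases a natural number, so the class is sound. Let $M$ accept, and restrict the total signature of Theorem 5.1 to natural annotations. The derivations for rules 1–9 use (sub) only to enlarge contexts and costs. Hence $[\![r\sigma:C^q]\!]\le[\![l\sigma:C^q]\!]-1$ for each rule, as in [14, Theorem 5.1]. So the class contains $\mathcal R_M$ for accepting $M$, and for no rejecting $M$. ∎

A typed interpretation gives each term one number per annotation. Its untyped counterpart is a matrix interpretation, in which the dimension plays the role of the number of annotations. We show that this method is undecidable too, already for string rewrite systems (SRSs for short). From now on rewriting is unrestricted.

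**Definition 6.1** ([3, 8]). A *matrix interpretation* assigns to each letter $b$ a matrix $[b]\in\mathbb N^{n\times n}$ with $[b]_{1,1}\ge1$ and last row $(0,\dots,0,1)$. It extends to words by multiplication. It is *compatible* with an SRS if each rule $l\to r$ satisfies $[l]\ge[r]$ entrywise and $[l]_{1,n}>[r]_{1,n}$. It is *linear triangular* if all $[b]$ are upper triangular with diagonal $(1,0,\dots,0,1)$.

Under a compatible interpretation, each rewrite step on a word $x$ decreases $[x]_{1,n}$. For a linear triangular interpretation this entry is $O(|x|)$, so derivations have linear length.

Consider an alphabet partitioned into *left letters* $\Lambda$, *heads* $H$ and *right letters* $\Pi$. In this section a *configuration* is a word in $\Lambda^*H\Pi^*$. An SRS is *one-headed* if both sides of each rule are configurations.

**Lemma 6.1.** *Let an SRS be one-headed, and suppose that there is a uniform bound on the length of derivations from configurations. Then it has a compatible linear triangular matrix interpretation.*

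*Proof.* A step on a configuration is determined by its rule, since the heads have to match. So we may identify derivations with sequences of rules. Let $D$ be the set of non-empty sequences that can be executed from some configuration. By assumption $D$ is finite.

We claim that each $d\in D$ has a *window*, that is, a configuration $\operatorname{win}(d)$ such that $d$ can be executed from $W$ exactly when $W\in\Lambda^*\operatorname{win}(d)\,\Pi^*$. The window of a single rule is its left-hand side. Suppose $d$ consists of the rule $l\to r$ followed by $d'\in D$. Align $r$ and $\operatorname{win}(d')$ at their heads. They must agree where they overlap. Let $u\in\Lambda^*$ and $v\in\Pi^*$ be the possibly empty parts of $\operatorname{win}(d')$ that protrude beyond $r$. Then $d$ can be executed from $xly$ exactly when $x$ ends with $u$ and $y$ starts with $v$. Hence $\operatorname{win}(d)=ulv$, which proves the claim.

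For a configuration $W$, let $D(u,W,v)$ be the set of those $d\in D$ whose window, aligned at the head, agrees with $W$ on the overlap and protrudes by exactly $u$ and $v$. By the preceding argument, prefixing a rule $l\to r$ maps $D(u,r,v)$ injectively into $D(u,l,v)$. The sequence consisting of this rule alone lies in $D(\varepsilon,l,\varepsilon)$ but not in the image. Thus
$$|D(u,l,v)|\ge|D(u,r,v)|,\qquad|D(\varepsilon,l,\varepsilon)|>|D(\varepsilon,r,\varepsilon)|.\tag{7}$$

Let $m$ bound the length of all windows. We define a weighted automaton with states $L_u$ for $u\in\Lambda^{\le m}$ and $R_v$ for $v\in\Pi^{\le m}$. It has the following transitions:

- a loop of weight $1$ at $L_\varepsilon$ and at $R_\varepsilon$, for every letter;
- $L_u\xrightarrow{b}L_{ub}$ of weight $1$, for $b\in\Lambda$;
- $R_{bv}\xrightarrow{b}R_v$ of weight $1$, for $b\in\Pi$;
- $L_u\xrightarrow{q}R_v$ of weight $|\{d\in D\mid\operatorname{win}(d)=uqv\}|$, for $q\in H$.

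List first the states $L_u$ by increasing length and then the states $R_v$ by decreasing length. The transition matrices then form a linear triangular interpretation, with first index $L_\varepsilon$ and last index $R_\varepsilon$.

Consider a path labelled by a configuration $W=u_0qv_0$. If it reads $q$ on a loop, then it stays at $L_\varepsilon$ throughout or at $R_\varepsilon$ throughout. These two paths contribute the same entries for every $W$.

Every other path leads from some $L_u$ to some $R_v$, and reads $q$ on a transition $L_{u'}\to R_{v'}$. If $u\ne\varepsilon$, then $u'=uu_0$. If $u=\varepsilon$, then $u'$ may be any suffix of $u_0$, with one path for each choice. The same holds symmetrically for $v'$. Therefore the entry of $[W]$ at $(L_u,R_v)$ equals $|D(u,W,v)|$. Compatibility now follows from (7). ∎

A Turing machine is *mortal* if it halts from every state on every two-way infinite tape. Hooper [15] proved that mortality is undecidable. By König's lemma, a mortal machine has a uniform bound on the length of its runs.

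**Theorem 6.1.** *From a Turing machine $T$ one can compute an SRS $\mathcal S_T$ with the following properties.*

1. *If $T$ is mortal, then $\mathcal S_T$ has a compatible linear triangular matrix interpretation.*
2. *Otherwise $\mathcal S_T$ is non-terminating.*

*Consequently, a class of terminating SRSs is undecidable if it contains all SRSs with a compatible linear triangular matrix interpretation.*

*Proof.* The heads are the states of $T$. The right letters are the tape symbols and a marker $\triangleleft$. The left letters are barred copies of the tape symbols and a marker $\triangleright$.

Suppose that $T$, in state $q$ and reading $b$, writes $b'$ and enters $q'$. If it moves right, we add the rule $qb\to\bar{b'}q'$. If it moves left, we add the rules $\bar cqb\to q'cb'$ for all tape symbols $c$. For all states $q$ and tape symbols $b$, we also add the *extension rules*
$$q\,\triangleleft\to q\,b\,\triangleleft,\qquad\triangleright\,q\to\triangleright\,\bar b\,q.$$
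The resulting SRS is one-headed.

Let $T$ be mortal, with runs of length at most $t$. Consider a derivation from a configuration. Its steps other than extensions form a run of $T$, on a tape made of the symbols present initially and those inserted later. So there are at most $t$ such steps. An extension on either side disables extensions on that side until the next machine step. Hence the derivation has at most $3t+2$ steps, and Lemma 6.1 applies.

If $T$ has an infinite run from state $q$, we start with $\triangleright\,q\,\triangleleft$. We use extensions to insert the symbols of its initial tape when they are first needed. This yields an infinite derivation. ∎

**Corollary 6.2.** *It is undecidable whether an SRS has a compatible matrix interpretation of some dimension. This holds over $\mathbb N$, $\mathbb Q$ and $\mathbb R$, and also for triangular and for polynomially bounded interpretations. It is also undecidable whether an SRS is match-bounded.*

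*Proof.* The claims on interpretations are instances of Theorem 6.1.

For the last claim, recall the definition from [5]. All letters initially have height $0$. The letters created by a step receive one plus the least height of the letters replaced. An SRS is match-bounded if these heights are uniformly bounded, and this implies termination.

Any word over the alphabet of $\mathcal S_T$ splits into maximal configurations, one for each head, and letters that are never rewritten. These configurations are disjoint and never interact. If $T$ is mortal, each of them undergoes at most $3t+2$ steps, so no height exceeds $3t+2$. Hence $\mathcal S_T$ is match-bounded exactly when $T$ is mortal. ∎

## 7 Conclusion

We have studied whether amortised resource analysis and the interpretation method can be automated completely. For both, the answer is negative. Type inference with resource-polymorphic recursion is undecidable already for linear potentials and finite signatures, and it is not semi-decidable for infinite signatures. The existence of a matrix interpretation is undecidable already for string rewriting and linear growth.

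In each construction the negative instances are non-terminating. Hence the undecidability cannot be removed by strengthening the methods with richer potentials or further typing rules. A terminating inference algorithm has to give up some linear typings, for example by limiting the number of declarations or the way recursive calls may differ.

Several questions remain open. Our TRSs return tuples of ten numerals, and we do not know whether inference is decidable when every function returns a single numeral or list. Nor do our results cover signatures with one declaration per defined symbol but unknown constructor annotations of unbounded length. Finally, it would be useful to identify classes of programs for which inference with full resource polymorphism is decidable.
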